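\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{tm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{fact}[dfn]{Fact}
\newtheorem{cor}[dfn]{Corollary}
\swapnumbers
\theoremstyle{remark}
\newtheorem{clm}{Claim}

\newcommand{\om}{\omega}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\her}{\mathcal{H}}
\newcommand{\es}{\mathbb{E}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\Ult}{\mathrm{Ult}}
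\newcommand{\Lp}{\mathrm{Lp}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\conc}{\ \widehat{\ }\ }
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title{Normal iterability does not imply iterability for stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be a premouse which is iterable for normal trees. We prove that $W$ need not be iterable for stacks of normal trees. Assuming that the sharp for a proper class of Woodin cardinals exists and is fully iterable, we find a model of $\ZFC$ containing a tame premouse of cardinality $\aleph_1$ which is $(0,\om_1+1)$-iterable, but not $(0,\om_1,\om_1+1)^*$-iterable.

This answers the general form of a question from \cite{stacks}. We do not settle its restriction to countable premice.
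\end{abstract}

\section{Introduction}

Inner model theory relies on two kinds of iterability. A premouse is \emph{$(k,\om_1+1)$-iterable} if player II wins the game which builds a single $k$-maximal tree on it, of length $\om_1+1$. This is what comparison requires. It is \emph{$(k,\om_1,\om_1+1)^*$-iterable} if II still wins when player I may stop the tree at a countable stage and start a new one on its last model, for up to $\om_1$ rounds. This is what Dodd-Jensen arguments such as \cite{wdj} require, and what background constructions provide.

A series of results has shown iterability to be quite insensitive to the rules of the game. Schlutzenberg \cite{rules}, complementing the translations of Fuchs \cite{fuchs}, proved that for $\lambda$-indexed premice it does not matter whether one follows Jensen's iteration rules or those of Mitchell and Steel. From this he obtained a background construction for such mice which absorbs Woodin cardinals. In \cite{fsfni} he derived solidity and condensation from normal iterability alone. And by \cite[Theorem 9.1]{stacks}, a normal strategy with \emph{inflation condensation} extends to a strategy for stacks. This covers every premouse whose normal strategy is unique. (Steel \cite{mousepairs} developed the reduction of finite stacks to normal trees independently.)

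This leaves the basic question of whether the two kinds of iterability are the same. It is asked in \cite[Question 1.3]{stacks} whether $(k,\theta+1)$-iterability implies $(k,\theta,\theta+1)^*$-iterability for regular $\theta>\om$, at least for countable premice. The problem is raised again in \cite[\S1.1]{fsfni}.

In this paper we show that in general the implication is not provable, already for $\theta=\om_1$ (Theorem \ref{tm:main}). Let $M$ be the minimal mouse with a proper class of Woodin cardinals, and let $M[G]$ be its L\'evy collapse below its least indiscernible. In $M[G]$ there is a premouse of size $\aleph_1$, satisfying $\ZFC^-$ and having exactly two Woodin cardinals, which is $(0,\om_1+1)$-iterable but not $(0,\om_1,\om_1+1)^*$-iterable.

The proof combines two observations. First, because this premouse is a hull of one which computes a successor cardinal correctly, any strategy for it must preserve fullness at its least Woodin cardinal. Second, in $M[G]$ fullness can be preserved for one round, but not for $\om_1$ rounds. Throughout, we compute fullness with background constructions, using the fact that they absorb Woodin cardinals.

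Several of the tools are well known. Suitable premice, short trees, and the transfer of facts from genericity iterates to a L\'evy collapse come from the analysis of HOD \cite{hodcore}. Lemma \ref{lem:generic} is a form of Woodin's argument that a mouse cannot iterate itself at a Woodin cardinal (see \cite[Lemma 1.1]{sile}). Lemmas \ref{lem:unique} and \ref{lem:universal} adapt thick hull and universality arguments from \cite{cmip}. The use of a generic embedding to identify the branches chosen after $\om_1$ rounds resembles proofs of branch condensation in the core model induction, as in \cite{ketchersid}.

\subsection{Notation}

We work in $\ZFC$, write $\Omega=\om_1^V$, and mostly follow the notation of \cite{stacks}. Premice have Mitchell-Steel indexing, as in \cite{outline}. \emph{Normal} means $k$-maximal for the relevant $k$. For premice satisfying $\ZFC^-$ all degrees give the same trees, and we take $k=0$. \emph{Iterable}, without qualification, means iterable in $V$ for stacks of every set length. A premouse satisfying $\ZFC^-$ is \emph{countably iterable} iff every countable premouse which embeds elementarily into it is $(0,\om_1+1)$-iterable.

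We use premice over a base $a$, which is always $\emptyset$ or a countable premouse (possibly over another base). The cardinals and iteration trees of an $a$-premouse are understood to be above $a$. An ordinal $\eta$ is a \emph{strong cutpoint} of $P$ iff no $E\in\es_+^P$ has $\crit(E)\leq\eta\leq\lh(E)$. We then also regard $P$ as a $P|\eta$-premouse.

Let $N\models\ZFC$ be a premouse of height $\delta$. Let $K\models\ZFC^-$ be an $N$-premouse in which $\delta$ is regular and $V_\delta^K$ is the universe of $N$. Given a cofinal elementary $i:N\to N'$, we write $\Ult(K,i)$ for the ultrapower consisting of the classes $[s,f]$, where $f\in K$ is a function, $\dom(f)\in N$ and $s\in i(\dom(f))$. The ultrapower map is elementary, extends $i$, sends $N$ to $N'$, and is continuous at $K$-regular cardinals ${\geq\delta}$. An iteration of $N$ can be regarded as one of $K$. If $i$ is its iteration map, then its last model becomes $\Ult(K,i)$.

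\section{Background constructions and lower parts}\label{sec:lp}

In this section we develop, in $V$, the facts we need about mice with a proper class of Woodin cardinals. It is convenient to take our proper class models to have height $\Omega$. Their elements are then countable, and generics over them exist.

\begin{dfn}
A premouse $P$ is \emph{small} iff there is no $E\in\es_+^P$ such that $\crit(E)$ is a limit of Woodin cardinals of $P|\lh(E)$. An \emph{lp-premouse} over $a$ is a small sound $a$-premouse which projects to $a$. We write $\Lp(a)$ for the stack of all iterable lp-premice over $a$.

A \emph{tall mouse} over $a$ is a small iterable $a$-premouse of height $\Omega$ which satisfies $\ZFC$ and has a proper class of Woodin cardinals. A \emph{background universe} is a set-generic extension $K[h]$ of a tall mouse $K$. Definability over $K[h]$ allows a predicate for $\es^K$.
\end{dfn}

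Small premice are tame. So in a small premouse, Woodin cardinals, limits of Woodin cardinals, and the cardinal successors of these are strong cutpoints. A tall mouse $K$ is tall over $K|\eta$ for each such $\eta$, and a non-dropping countable iterate of a tall mouse is tall.

By a theorem of Steel (see \cite[\S1]{extmax}), if $E$ is a total extender in a tall mouse $K$, $\nu(E)$ is regular in $K$, and $E$ coheres $\es^K$ below $\nu(E)$, then $E$ is on $\es^K$. So the Woodin cardinals of $K$ are witnessed by extenders on $\es^K$.

\begin{lem}\label{lem:compare}
Let $K$ be tall over $a$.
\begin{enumerate}
\item\label{item:lp} Every iterable lp-premouse over $a$ is an initial segment of $K$. So $\Lp(a)=K|\theta$, where $\theta$ is the successor in $K$ of the cardinality of $a$.
\item\label{item:common} If $K'$ is also tall over $a$, then the comparison of $K$ with $K'$ ends with a common model of height $\Omega$, and neither main branch drops.
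\end{enumerate}
\end{lem}
\begin{proof}
Let $P$ be either an iterable lp-premouse or a tall mouse over $a$, and compare $P$ with $K$. This takes at most $\Omega$ steps. Say that a side \emph{overflows} iff the comparison takes $\Omega$ steps, and the main branch on that side either drops or sends an ordinal ${<\Omega}$ to one ${\geq\Omega}$. On such a side, club many $\alpha<\Omega$ are critical points of extenders used. By the proof of the comparison lemma, the two sides do not both overflow.

Suppose the $P$-side overflows. Then the last model on the $K$-side has height $\Omega$, and its Woodin cardinals are cofinal in $\Omega$. So some extender used on the $P$-side has as its critical point a limit of these Woodin cardinals, contradicting smallness.

So the $P$-side does not overflow. If $P$ is an lp-premouse, then the comparison ends at a countable stage. The last model on the $P$-side is countable, so $P$ loses, and as $P$ is sound and projects to $a$, we get $P\pins K$. If $P$ is tall, then by symmetry neither side overflows, which gives part \ref{item:common}.
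\end{proof}

The next lemma is the standard output of a background construction.

\begin{lem}\label{lem:background}
Let $R=K[h]$ be a background universe and $a\in R$. Let $\eta<\Omega$ be above the $R$-cardinalities of $a$, the base of $K$, and the forcing. Then there is a tall mouse $K^R(a,\eta)$ over $a$ which is definable over $R$ from $a,\eta$, by a formula independent of $R$. Therefore $R$ is closed under $\Lp$, and a single formula defines $\Lp\rest R$ over every background universe $R$.
\end{lem}
\begin{proof}
In $R$, run the maximal fully backgrounded construction over $a$, with backgrounds induced by total extenders on $\es^K$ with critical point ${>\eta}$. Iterations of its models lift to iterations of $K$. So by \cite[\S\S11,12]{fsit} (see also \cite{many} and \cite{msw}), its models are iterable and it does not break down. If all its models are small, let $K^R(a,\eta)$ be the final one. Every Woodin cardinal of $K$ above $\eta$ is Woodin in this model, by \cite[\S11]{fsit}, so it is tall. Otherwise take the first model which is not small, iterate its active extender $\Omega$ times, and let $K^R(a,\eta)$ be the result cut at $\Omega$.

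The last sentence of the lemma follows by Lemma \ref{lem:compare}(\ref{item:lp}), as $\Lp(a)$ can be read off from $K^R(a,\eta)$ for all sufficiently large $\eta$.
\end{proof}

\begin{dfn}
Let $C$ be a countable small passive premouse of height $\eta$. A \emph{Q-structure for $C$} is an lp-premouse $Q$ over $C$, minimal under $\ins$, over which one can define either a counterexample to the Woodinness of $\eta$, or a subset of an element of $C$ which is not in $C$. We allow $Q=C$. Say $C$ is \emph{$\Lp$-Woodin} iff no initial segment of $\Lp(C)$ is a Q-structure for $C$.

Let $\Tt$ be a countable normal tree of limit length on a small premouse. For a cofinal branch $b$, we write $Q(\Tt,b)$ for the initial segment of $M^\Tt_b$ which is a Q-structure for $M(\Tt)$, if there is one. We say $\Tt$ is \emph{maximal} iff $M(\Tt)$ is $\Lp$-Woodin, and \emph{short} otherwise. A cofinal branch $b$ is \emph{guided} iff $Q(\Tt,b)$ exists and is an initial segment of $\Lp(M(\Tt))$. A tree is \emph{guided} iff it uses guided branches at all its limit stages.
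\end{dfn}

We will use the following standard facts about tame mice; see \cite{ms}, \cite{many} and \cite[\S6]{outline}.

\begin{fact}\label{fact:Q}
Let $\Tt$ be a countable normal tree of limit length on a small premouse $P$, which is either an lp-premouse or a model of $\ZFC^-$. Let $b,c$ be cofinal wellfounded branches.
\begin{enumerate}
\item If $Q(\Tt,b)$ does not exist, then $P$ is not an lp-premouse, $b$ does not drop, and $\delta(\Tt)$ is either Woodin in $M^\Tt_b$ or the height of $M^\Tt_b$.
\item\label{item:Qunique} If $Q(\Tt,b)=Q(\Tt,c)$ then $b=c$. Moreover, $b$ belongs to every transitive model of $\ZFC^-$ which contains $\Tt$ and $Q(\Tt,b)$.
\item\label{item:zipper} If $b\neq c$ and neither drops, then $\rg(i^\Tt_b)\cap\rg(i^\Tt_c)\cap\delta(\Tt)$ is bounded in $\delta(\Tt)$.
\item\label{item:lineup} Any two normally $(\om_1+1)$-iterable lp-premice over the same countable base are $\ins$-comparable. An lp-premouse has at most one normal $(\om_1+1)$-strategy.
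\end{enumerate}
\end{fact}

In particular, if a tree in a background universe $R$ has a guided wellfounded branch, then that branch is unique, is in $R$, and can be identified there.

\begin{lem}\label{lem:true}
\begin{enumerate}
\item\label{item:true_tall} Let $\Sigma$ witness the iterability of a tall mouse $K$. Let $\Tt$ be a countable normal tree via $\Sigma$, of limit length, and let $b=\Sigma(\Tt)$. If $\Tt$ is short then $b$ is guided. If $\Tt$ is maximal then $b$ does not drop, $\delta(\Tt)$ is Woodin in $M^\Tt_b$, and $M^\Tt_b$ is tall over $M(\Tt)$. So every countable guided tree on $K$ is via $\Sigma$.
\item\label{item:true_lp} Let $S$ be an iterable lp-premouse in a background universe $R$. Then $R\models$``$S$ is normally iterable for trees of all set lengths''.
\end{enumerate}
\end{lem}
\begin{proof}
If $Q(\Tt,b)$ exists then it is iterable over $M(\Tt)$, so $\Tt$ is short and $b$ is guided. Otherwise $b$ does not drop and $\delta(\Tt)$ is Woodin in $M^\Tt_b$. This model is then tall over $M(\Tt)$, so $\Tt$ is maximal by Lemma \ref{lem:compare}. For trees on $S$ the first alternative always holds, so $R$ can compute the strategy for $S$ on its own trees.
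\end{proof}

\begin{lem}\label{lem:cofinality}
Let $K$ be tall, let $\delta$ be one of its first two Woodin cardinals, and let $P=K|(\delta^+)^K$. Let $R$ be a background universe with $P\in R$.
\begin{enumerate}
\item\label{item:cof} Let $\Tt\in R$ be a guided maximal tree on $P$, and let $b$ be the branch chosen by a strategy for $K$. Then $b$ does not drop, and there is a Woodin cardinal $\gamma$ of $P$ such that $i^\Tt_b(\gamma)=\delta(\Tt)$ and $\cof^R(\gamma)\leq\card^R(\lh(\Tt))$.
\item\label{item:upper} If $\delta$ is the least Woodin cardinal of $K$ and $\cof^R(\delta)>\om_1^R$, then $R\models$``$P$ is $(0,\om_1+1)$-iterable''.
\end{enumerate}
\end{lem}
\begin{proof}
Part \ref{item:cof}: Lemma \ref{lem:true} gives everything except the bound on the cofinality. Images of $\gamma$ are regular and are never critical points, so iteration maps are continuous at $\gamma$. Consider those $\xi+1<\lh(\Tt)$ such that $[0,\xi+1]_\Tt$ does not drop and $\crit(E^\Tt_\xi)<i^\Tt_{0\beta}(\gamma)$, where $\beta=\pred^\Tt(\xi+1)$. For these, let $f(\xi)$ be the least $\alpha<\gamma$ with $i^\Tt_{0\beta}(\alpha)\geq\crit(E^\Tt_\xi)$. Then $f\in R$.

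If $\xi+1\in b$ then $\xi\in\dom(f)$, since otherwise $i^\Tt_b(\gamma)=i^\Tt_{0\beta}(\gamma)<\delta(\Tt)$. So if some $\alpha<\gamma$ bounded $f$, we would have $i^\Tt_b(\alpha)\geq\nu(E^\Tt_\xi)$ for all $\xi+1\in b$. Then $i^\Tt_b(\alpha)\geq\delta(\Tt)=i^\Tt_b(\gamma)$, which is absurd. So $f$ is cofinal in $\gamma$.

Part \ref{item:upper}: By part \ref{item:cof}, every guided tree on $P$ in $R$ of limit length ${\leq\om_1^R}$ is short. So by Lemma \ref{lem:true}, choosing guided branches is a winning strategy in $R$.
\end{proof}

\begin{dfn}
A countable small premouse $N\models\ZFC$ is \emph{suitable} iff:
\begin{enumerate}[label=--]
\item $N$ is $\Lp$-Woodin, as witnessed by extenders on $\es^N$, and
\item $N$ has no Woodin cardinals, and $N|\eta$ is not $\Lp$-Woodin for any cardinal $\eta$ of $N$.
\end{enumerate}
A (possibly partial) normal strategy $\Psi$ for $N$ is \emph{fullness preserving} iff every non-dropping countable $\Psi$-iterate of $N$ is suitable, and $\Psi(\Tt)$ is guided whenever $Q(\Tt,\Psi(\Tt))$ exists.
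\end{dfn}

If $\delta$ is the least Woodin cardinal of a tall mouse $K$, then by Lemmas \ref{lem:compare} and \ref{lem:true}, $K|\delta$ is suitable, and a strategy for $K$ induces a fullness preserving strategy for $K|\delta$. Note also that if $\Psi$ is fullness preserving and $b=\Psi(\Tt)$, then there are just two possibilities. Either $\Tt$ is short and $b$ is guided, or $\Tt$ is maximal, $b$ does not drop and $M^\Tt_b=M(\Tt)$.

Our first main tool says that a tall mouse over $N$ determines the branch through a maximal tree on $N$.

\begin{lem}\label{lem:unique}
Let $N$ be suitable over $\emptyset$. Let $K$ be tall over $N$, and suppose that club many $\alpha<\Omega$ are regular in $K$. Let $\Tt$ be a countable normal tree on $N$ of limit length. Then $\Tt$ has at most one cofinal non-dropping branch $b$ such that $M^\Tt_b=M(\Tt)$ and $\Ult(K,i^\Tt_b)$ is an iterable $M(\Tt)$-premouse.
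\end{lem}
\begin{proof}
Suppose $b\neq c$ are two such branches, and let $\delta=\OR^N$. The two ultrapowers are tall over $M(\Tt)$, so by Lemma \ref{lem:compare} they have a common iterate $K'$, of height $\Omega$. Let $\pi_b,\pi_c:K\to K'$ be the compositions of the ultrapower maps with the iteration maps. These extend $i^\Tt_b$ and $i^\Tt_c$ respectively. Let
\[ X=\{x\in K\mid\pi_b(x)=\pi_c(x)\}. \]
Since $K$ has definable Skolem functions, $X\preccurlyeq K$.

There are club many $\alpha<\Omega$ which are closed under $\pi_b$ and $\pi_c$ and are regular limits of Woodin cardinals in $K$. By smallness, no image of such an $\alpha$ is a critical point in the comparison. So both maps are continuous at $\alpha$, and hence fix it. Thus $X$ is cofinal in $\Omega$.

On the other hand, $\eta=\sup(X\cap\delta)<\delta$, by Fact \ref{fact:Q}(\ref{item:zipper}). Let $Y$ be the Skolem hull of $\eta\cup X$ in $K$. Then $Y\cap\delta=\eta$. For given a Skolem term $t$, some $x\in X$ and some $\xi\in X\cap\delta$, the ordinal
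\[ \sup\big(\delta\cap\{t^K(s,x)\mid s\in[\xi]^{<\om}\}\big) \]
is in $X$, and is below $\delta$ because $\delta$ is regular in $K$.

So the transitive collapse $\bar K$ of $Y$ is an $N|\eta$-premouse of height $\Omega$. It embeds elementarily into $K$, so it is tall, $\eta$ is Woodin in $\bar K$, and $V_\eta^{\bar K}$ is the universe of $N|\eta$. By Lemma \ref{lem:compare}, $N|\eta$ is $\Lp$-Woodin. But $\eta$ is a limit of $N$-cardinals, so this contradicts suitability.
\end{proof}

The second main tool produces maximal trees whose length is a successor cardinal.

\begin{dfn}
Let $K$ be tall over $\emptyset$, let $\mu$ be an inaccessible limit of Woodin cardinals of $K$, and let $A\subseteq\mu$ be the canonical code for $K|\mu$. Let $N$ be suitable. Then $\Tt(N,K|\mu)$ is the following guided normal tree on $N$. First iterate the order $0$ measure on the least measurable cardinal $\mu+1$ times. After that, use the least $E$ on the sequence of the current model such that $\nu(E)$ is inaccessible there and $E$ induces an axiom of the $\mu$-generator extender algebra which is false of $A$. Stop when there is no such $E$, or no guided wellfounded branch.
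\end{dfn}

This is Woodin's genericity iteration; see \cite[\S7.2]{outline} and \cite{farah}. It has no drops. Note that it depends only on $N$ and $K|\mu$, and not on a strategy.

\begin{lem}\label{lem:generic}
Let $K,\mu,N$ be as above and $\theta=(\mu^+)^K$. Let $R$ be an extension of $K$ by a forcing of size ${\leq\mu}$, with $N\in R$ and $\card^R(N)\leq\mu$. Let $\Psi$ be a fullness preserving strategy for $N$ which acts at least on the trees in $R$ of length ${\leq\theta}$. Let $\Tt=\Tt(N,K|\mu)$. Then $\Tt\in R$, $\Tt$ is via $\Psi$, $\Tt$ is maximal, $\lh(\Tt)=\delta(\Tt)=\theta$, and $\Lp(M(\Tt))$ has height $(\theta^+)^K$.
\end{lem}
\begin{proof}
As long as the tree is short, $\Psi$ chooses the guided branch, and by Lemma \ref{lem:background} the construction can be carried out in $R$. Since $\theta$ is regular in $R$, Woodin's termination argument shows that the tree does not reach length $\theta+1$. So either $\Tt$ has a last model $N'$ and $\lh(\Tt)<\theta$, or $\Tt$ is maximal and $\lh(\Tt)\leq\theta$. In the second case let $N'=M(\Tt)$.

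In either case $N'\in R$ is a non-dropping $\Psi$-iterate of $N$, so it is suitable. And $A$ satisfies all the axioms induced by its extenders. Let $\delta'=\OR^{N'}>\mu$ and let $K'$ be tall over $N'$. Then $A$ is generic over $K'$ for a $\delta'$-cc forcing of size $\delta'$. Now $K'[A]$ is a background universe containing $K|\mu$. So by Lemmas \ref{lem:compare} and \ref{lem:background}, it contains
\[ \Lp(K|\mu)=K|\theta\quad\text{and}\quad\Lp(K|\theta)=K|(\theta^+)^K. \]
Since $\delta'$ is a cardinal of $K'[A]$, we get $\delta'\geq\theta$. But in $R$, the models of $\Tt$ with index ${<\theta}$ have size ${\leq\mu}$. So $\Tt$ is maximal and $\lh(\Tt)=\delta'=\theta$.

It also follows that $(\theta^+)^{K'}=(\theta^+)^{K'[A]}\geq(\theta^+)^K$. The reverse inequality holds because $K'|(\theta^+)^{K'}=\Lp(N')\in R$.
\end{proof}

\begin{rem}\label{rem:stretch}
Suppose in Lemma \ref{lem:generic} that $N=K_0|\delta$, where $K_0$ is tall over $a$ and $\delta$ is its least Woodin cardinal, and that $\Psi$ is induced by a strategy for $K_0$. Write
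\[ P(N,K|\mu)=\Lp(M(\Tt(N,K|\mu))), \]
regarded as an $a$-premouse. This belongs to $R$. Following the tree with its $\Psi$-branch gives a non-dropping countable iterate $K_1$ of $K_0$. The least Woodin cardinal of $K_1$ is $(\mu^+)^K$, its successor in $K_1$ is $(\mu^{++})^K$, and $P(N,K|\mu)=K_1|(\mu^{++})^K$.
\end{rem}

\section{Normal iterability in the collapse}\label{sec:normal}

From now on we assume that the least sound mouse which is not small, denoted $M^\#$, exists and is iterable. By the methods of \cite{many}, this holds for example if there is a proper class of measurable limits of Woodin cardinals.

\begin{dfn}\label{dfn:setup}
Let $M$ be the result of iterating the active measure of $M^\#$ linearly $\Omega$ times and cutting at $\Omega$. So $M$ is tall over $\emptyset$. The critical points $\left<\kappa_\xi\right>_{\xi<\Omega}$ form a club of inaccessible limits of Woodin cardinals of $M$. Let $\kappa=\kappa_0$. Then $M|\kappa\preccurlyeq M$, and the shift $\kappa_\xi\mapsto\kappa_{1+\xi}$ induces an elementary $j:M\to M$ with $\crit(j)=\kappa$.

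Let $G\subseteq\Col(\om,{<\kappa})$ be $M$-generic. For the rest of the paper,
\[ R=M[G]. \]
So $\om_1^R=\kappa$, $\om_2^R=(\kappa^+)^M$ and $\om_3^R=(\kappa^{++})^M$. For each $M$-generic $G^*\subseteq\Col(\om,{<j(\kappa)})$ with $G^*\rest\kappa=G$, the map $j$ extends to an elementary $j:R\to M[G^*]$ with $j(G)=G^*$. The extension fixes $\HC^R$ pointwise.

Let $\delta_0<\delta_1$ be the first two Woodin cardinals of $M$, and $N_0=M|\delta_0$. Then $M|\delta_1$ is suitable over $N_0$. Let
\[ W=P(M|\delta_1,M|\kappa), \]
regarded as a premouse over $\emptyset$. By Remark \ref{rem:stretch}, $W\in M$, the Woodin cardinals of $W$ are $\delta_0$ and $\om_2^R$, the latter is its largest cardinal, and $\OR^W=\om_3^R$.

Finally, working in $R$, let $\chi$ be a large regular cardinal. Fix a transitive $H$ of size $\aleph_1$ with $\HC\subseteq H$, and an elementary $\sigma:H\to\her_\chi$ with $W\in\rg(\sigma)$. Let $\sigma(\bar W)=W$.
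\end{dfn}

\begin{tm}\label{tm:main}
Suppose $M^\#$ exists and is iterable. Then $R$ is a transitive model of $\ZFC+\GCH+$``there is a proper class of Woodin cardinals''. In $R$, $\bar W$ is a tame premouse of cardinality $\aleph_1$ which satisfies $\ZFC^-$, and:
\begin{enumerate}
\item\label{item:normal} $\bar W$ is $(0,\om_1+1)$-iterable, but
\item\label{item:stacks} $\bar W$ is not $(0,\om_1,\om_1+1)^*$-iterable.
\end{enumerate}
\end{tm}

Only parts \ref{item:normal} and \ref{item:stacks} need proof, and we first indicate why they can hold together. For a maximal tree on $N_0$, the branch chosen in $V$ need not be in $R$. But it is generic over an iterate of $M$. By elementarity, $R$ then contains \emph{some} branch which keeps the upper part of $W$ iterable. A normal tree calls for such a choice at most once, so any such branch will do. In a stack, however, the iteration map after $\kappa$ rounds agrees with $j$. This will force the next branch to be the unique one described in Lemma \ref{lem:unique}, and that branch is not available.

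We prove part \ref{item:normal} here and part \ref{item:stacks} in \S\ref{sec:stacks}.

\begin{dfn}
Let $\Tt$ be a maximal tree on $N_0$, and let $P\models\ZFC^-$ be a premouse with $P|\delta_0=N_0$, in which $\delta_0$ is regular. A cofinal branch $b$ is \emph{$P$-good} iff $b$ does not drop, $M^\Tt_b=M(\Tt)$, and $\Ult(P,i^\Tt_b)$ is wellfounded and $(0,\om_1+1)$-iterable as an $M(\Tt)$-premouse.
\end{dfn}

\begin{lem}\label{lem:good}
Let $\Tt\in\HC^R$ be a guided maximal tree on $N_0$. Then $R\models$``$\Tt$ has a $W$-good branch''.
\end{lem}
\begin{proof}
Fix $\alpha\in(\delta_1,\kappa)$ such that $\Tt\in\HC^{M[g]}$, where $g=G\rest\alpha$. By Lemma \ref{lem:true}, $\Tt$ is via the strategy for $M$. Let $b\in V$ be the branch it chooses. So $M^\Tt_b=M(\Tt)$, and $\Ult(M,i^\Tt_b)$ is tall over $M(\Tt)$.

Let $\gamma\in(\alpha,\kappa)$ be Woodin in $M$. By Woodin's genericity theorem \cite[\S7.2]{outline}, there is a countable non-dropping iteration $i:M\to M'$, with $\crit(i)>\alpha$, which makes a real coding $(g,b)$ generic for the extender algebra at $i(\gamma)$. The map $i$ extends to an elementary $i:M[g]\to M'[g]$, which fixes $\Tt$. Let $\kappa'=i(\kappa)$ and $W'=i(W)$. By the universality of the L\'evy collapse, there is an $M'$-generic $G'\subseteq\Col(\om,{<\kappa'})$ with $G'\rest\alpha=g$ and $b\in M'[G']$.

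\begin{clm}
$M'[G']\models$``$b$ is $W'$-good''.
\end{clm}
\begin{proof}
The same formula defines $\Lp$ in $M$ and $M'$, so $W'=P(M|\delta_1,M'|\kappa')$. So by Remark \ref{rem:stretch}, there is a non-dropping countable iterate $K$ of $M$, via a tree above $\delta_0$, whose second Woodin cardinal is $\theta=(\kappa'^+)^{M'}$, and such that $W'=K|(\theta^+)^K$.

By Lemma \ref{lem:true}, $\Tt$ is also via the strategy for $K$. Let $c$ be the branch that strategy chooses. Then $M^\Tt_c=M(\Tt)$ and $\Ult(K,i^\Tt_c)$ is tall over $M(\Tt)$. The iteration map $k:M\to K$ has critical point ${>\delta_0}$, so $[s,f]\mapsto[s,k(f)]$ is an elementary map
\[ \Ult(M,i^\Tt_c)\to\Ult(K,i^\Tt_c). \]
So $\Ult(M,i^\Tt_c)$ is iterable over $M(\Tt)$. Lemma \ref{lem:unique}, applied to $M$ as a tall mouse over $N_0$, now gives $b=c$.

Thus $K_b=\Ult(K,i^\Tt_b)$ is tall over $M(\Tt)$. Let $\delta$ be the image of $\theta$ in $K_b$, which is the least Woodin cardinal of $K_b$ above $M(\Tt)$. Then
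\[ K_b|(\delta^+)^{K_b}=\Ult(W',i^\Tt_b)\in M'[G']. \]
The ultrapower map on $W'$ is in $M'[G']$ and is continuous at $\theta$. So in $M'[G']$, $\delta$ has cofinality $\theta=\om_2^{M'[G']}$. Now apply Lemma \ref{lem:cofinality}(\ref{item:upper}).
\end{proof}

By homogeneity, it is forced over $M'[g]$ by the rest of the collapse that $\Tt$ has a $W'$-good branch. By the elementarity of $i$, it is forced over $M[g]$ that $\Tt$ has a $W$-good branch. So this holds in $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}, part \ref{item:normal}]
Since $\bar W$ embeds elementarily into $W$, it suffices to give a $(0,\om_1+1)$-strategy for $W$ in $R$.

As long as the tree is short, II plays the guided branch. By Remark \ref{rem:stretch}, $W=K|\om_3^R$ for a tall mouse $K$, in which $\om_3^R$ is the successor of the second Woodin cardinal. So by Lemma \ref{lem:true}, the guided branches exist and are in $R$, and all the models are wellfounded.

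Suppose this leads to a maximal tree $\Tt$, of length ${\leq\kappa}$. Let $c\in V$ be the branch chosen by the strategy for $K$. The second Woodin cardinal of $W$ is $\om_2^R$, so by Lemma \ref{lem:cofinality}(\ref{item:cof}), $i^\Tt_c(\delta_0)=\delta(\Tt)$. It follows that $\Tt$ can be regarded as a tree on $N_0$. For if $[0,\xi]_\Tt$ did not drop and $\lh(E^\Tt_\xi)>i^\Tt_{0\xi}(\delta_0)$, then the rest of $\Tt$ would be above the strong cutpoint $i^\Tt_{0\xi}(\delta_0)$, giving $i^\Tt_c(\delta_0)=i^\Tt_{0\xi}(\delta_0)<\delta(\Tt)$.

Moreover, $\lh(\Tt)<\kappa$. For otherwise, regarding $\Tt$ as a tree on $N_0$, all its proper initial segments are in $\HC^R$, so $j(\Tt)\rest\kappa=\Tt$. But $j(\Tt)$ is guided, by Lemma \ref{lem:background}, and so $\Tt$ is short.

So Lemma \ref{lem:good} applies. Using a wellorder in $R$, II picks a $W$-good branch $b$ and a strategy witnessing its goodness, and plays $b$. Now $\delta(\Tt)$ is a cardinal and a strong cutpoint of $\Ult(W,i^\Tt_b)$. So any normal continuation of $\Tt\conc b$ is a normal tree on this model above $\delta(\Tt)$. II wins by following the chosen strategy.
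\end{proof}

\section{Failure of iterability for stacks}\label{sec:stacks}

In this section we show that a strategy for stacks on $\bar W$ in $R$ would preserve fullness, and then that no strategy in $R$ does so. We begin with a lemma of $\ZFC$, which will be applied inside $R$.

\begin{lem}\label{lem:universal}
Let $a$ be countable and let $S$ be a normally $\om_3$-iterable lp-premouse over $a$. Let $P\models\ZFC^-$ be a small, countably iterable $a$-premouse with $\OR^P=\om_3$. Suppose that $\om_2$ is the largest cardinal and the only Woodin cardinal of $P$. Then $S\pins P$.
\end{lem}
\begin{proof}
Let $\Sigma$ be the strategy for $S$. Let $\pi:Z\to\her_\zeta$ be elementary, where $\zeta$ is large and regular, $Z$ is countable and transitive, and $S,P,\Sigma\in\rg(\pi)$. Let $\pi(\bar P,\bar\Sigma)=(P,\Sigma)$ and $\delta=\om_2^Z$. Note that $\pi(S)=S$. Also $\bar\Sigma\subseteq\Sigma$. For the Q-structures of the branches chosen by $\bar\Sigma$ embed by $\pi$ into Q-structures of branches chosen by $\Sigma$. So they are $(\om_1+1)$-iterable, and Fact \ref{fact:Q} applies.

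It suffices to see that $S\pins\bar P$, so suppose not. Let $(\Tt,\Uu)$ be the padded comparison of $S$ with $\bar P$, using $\Sigma$ and some $(0,\om_1+1)$-strategy for $\bar P$. Write $S_\xi=M^\Tt_\xi$ and $P_\xi=M^\Uu_\xi$. Since $S$ is sound and projects to $a$, the main branch of $\Uu$ does not drop and $P_\infty\ins S_\infty$. In particular,
\begin{equation}\label{eqn:height}
\OR(S_\infty)\geq\om_3^Z.
\end{equation}

\begin{clm}\label{clm:inZ}
The comparison has length ${>\delta}$ and $(\Tt,\Uu)\rest(\delta+1)\in Z$. For each limit $\lambda\leq\delta$, some common initial segment of $S_\lambda$ and $P_\lambda$ is a Q-structure for the part lined up before stage $\lambda$.
\end{clm}
\begin{proof}
In $Z$, compare $S$ with $\bar P$ as follows. Use $\bar\Sigma$ on the $S$-side, and on the $\bar P$-side choose the branch which yields the Q-structure found on the $S$-side. We check by induction that through stage $\delta$, this produces $(\Tt,\Uu)$. As long as it does, $\card^Z(S_\xi)\leq\delta$, so by (\ref{eqn:height}) the comparison has not ended. Successor steps are then immediate.

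Let $\lambda\leq\delta$ be a limit, let $C$ be the part lined up before stage $\lambda$, and let $\eta=\OR^C$. Since $\bar\Sigma\subseteq\Sigma$, we have $S_\lambda\in Z$ and $\card^Z(S_\lambda)\leq\delta$. The model $S_\lambda$ is $\eta$-sound and projects below $\eta$. So by tameness, some $Q\ins S_\lambda$ is a Q-structure for $C$. Note that $\eta\leq\OR^Q<\om_3^Z$.

Suppose that no initial segment of $P_\lambda$ is a Q-structure for $C$. Then $[0,\lambda]_\Uu$ does not drop, so $\OR(P_\lambda)\geq\om_3^Z>\OR^Q$, and $\eta$ is Woodin in $P_\lambda$. Therefore $\eta$ is the largest cardinal of $P_\lambda$. So $P_\lambda$ is a stack of $(\om_1+1)$-iterable lp-premice over $C$, which is taller than $Q$. By Fact \ref{fact:Q}(\ref{item:lineup}), $Q\pins P_\lambda$, a contradiction.

So $P_\lambda$ has a Q-structure for $C$, which is $Q$ by Fact \ref{fact:Q}(\ref{item:lineup}). If $\Uu$ uses extenders cofinally in $\lambda$, then $Z$ finds $[0,\lambda)_\Uu$ from $Q$, by Fact \ref{fact:Q}(\ref{item:Qunique}). Otherwise the branch is trivial.
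\end{proof}

For $\xi<\delta$ we have $\card^Z(S_\xi)<\delta$. So the indices of the extenders used before stage $\delta$ are cofinal in $\delta$, and $\Tt$ uses extenders cofinally often along $[0,\delta)_\Tt$. By Claim \ref{clm:inZ}, $P_\delta$ has a Q-structure for $P_\delta|\delta$. So either $[0,\delta]_\Uu$ drops, or $i^\Uu_{0\delta}(\delta)>\delta$. In the first case, the models along a tail of $[0,\delta)_\Uu$ have size ${<\delta}$ in $Z$. In the second, by continuity there is $\gamma<\delta$ with $i^\Uu_{0\delta}(\gamma)>\delta$, while $i^\Uu_{0\xi}(\gamma)<\delta$ for all $\xi<^\Uu\delta$.

Thus in $Z$, where $\delta$ is regular and uncountable, there are club many $\alpha<\delta$ such that $i^\Tt_{\alpha\delta}$ and $i^\Uu_{\alpha\delta}$ both have critical point $\alpha$ and send $\alpha$ to $\delta$. The proof of the comparison lemma, run in $Z$, now yields compatible extenders used on the two branches, which is impossible.
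\end{proof}

Our first application is that $R$ is correct about lower parts.

\begin{lem}\label{lem:correct}
Let $S\in\HC^R$ be an lp-premouse over $a$, and suppose $R\models$``$S$ is normally $(\om_1+1)$-iterable''. Then $S\pins\Lp(a)$.
\end{lem}
\begin{proof}
Let $j:R\to M[G^*]$ be as in Definition \ref{dfn:setup}. In $M[G^*]$, $S=j(S)$ has a normal $(j(\kappa)+1)$-strategy, and it is unique. As $M[G^*]$ is a homogeneous extension of $R$, the restriction of this strategy to the trees in $R$ belongs to $R$. So $S$ is normally $\om_3$-iterable in $R$.

Fix $\alpha<\kappa$ with $a\in M[g]$, where $g=G\rest\alpha$. Let $K=K^{M[g]}(a,\eta)$, for some sufficiently large $\eta<\kappa$, and let $\delta$ be its least Woodin cardinal. Since $(M|\kappa)[g]\preccurlyeq M[g]$, we have $\delta<\kappa$. Let $P=P(K|\delta,M|\kappa)$. By Remark \ref{rem:stretch} and Lemma \ref{lem:cofinality}(\ref{item:upper}), $P$ satisfies the hypotheses of Lemma \ref{lem:universal} in $R$. So $S\pins P$. But $P$ is an initial segment of a tall mouse, so $S$ is iterable.
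\end{proof}

The second application is that iterable images of $\bar W$ are automatically full.

\begin{lem}\label{lem:full}
Let $i:N_0\to N'$ be cofinal and elementary, with $i,N'\in\HC^R$. Suppose $R\models$``$\Ult(\bar W,i)$ is wellfounded and $(0,\om_1+1)$-iterable as a premouse over $\emptyset$''. Then $N'$ is suitable.
\end{lem}
\begin{proof}
Work in $R$. We have $i\in H$ and $\sigma(i)=i$. So $\sigma$ sends $\Ult(\bar W,i)$ to $W'=\Ult(W,i)$, and $W'$ is wellfounded. Moreover, $W'$ is countably iterable. For otherwise, by elementarity, some countable premouse which is not $(0,\om_1+1)$-iterable embeds elementarily into $\Ult(\bar W,i)$.

Since $N'$ is countable and $\om_2$ is inaccessible in $W$, counting functions shows that the ultrapower map $W\to W'$ sends $\om_2$ into $\om_2$ and $\om_3$ into $\om_3$. It is cofinal and is continuous at $\om_2$. So it fixes $\om_2$, and $\OR^{W'}=\om_3$. Thus $W'$, as an $N'$-premouse, satisfies the hypotheses of Lemma \ref{lem:universal}. By that lemma and Lemma \ref{lem:true}(\ref{item:true_lp}), every proper initial segment of $\Lp(N')$ is one of $W'$. But $\OR^{N'}$ is Woodin in $W'$, as witnessed by $\es^{N'}$. So $N'$ is $\Lp$-Woodin, with the same witnesses.

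By elementarity $N'$ has no Woodin cardinals. So for each cardinal $\eta$ of $N'$, some $Q\pins N'$ is a Q-structure for $N'|\eta$. As a segment of $\Ult(\bar W,i)$, it is normally $(\om_1+1)$-iterable. By Lemma \ref{lem:correct}, $N'|\eta$ is not $\Lp$-Woodin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}, part \ref{item:stacks}]
Suppose that in $R$, $\Gamma$ is a $(0,\om_1,\om_1+1)^*$-strategy for $\bar W$. Working in $R$, we define a stack $\left<\Tt_\alpha\right>_{\alpha<\kappa}$ of countable non-dropping normal trees on $N_0$, which is via $\Gamma$ when regarded as a stack on $\bar W$. Write $N_\alpha$ for the base model of $\Tt_\alpha$, write $N_\kappa$ for the direct limit, and let $i_{\alpha\beta}:N_\alpha\to N_\beta$ be the iteration maps.

Suppose we have reached $N_\alpha$, where $\alpha<\kappa$. The next round of $\Gamma$ induces a strategy $\Psi_\alpha$ for the normal trees on $N_\alpha$ in $\HC^R$. Since I can end the round after any such tree of successor length, its last model (when the tree is regarded as being on $\Ult(\bar W,i_{0\alpha})$) is normally $(\om_1+1)$-iterable in $R$. So by Lemmas \ref{lem:correct} and \ref{lem:full}, $N_\alpha$ is suitable and $\Psi_\alpha$ is fullness preserving.

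Say $\alpha$ is \emph{active} iff $\alpha$ is an inaccessible limit of Woodin cardinals of $M$, and $N_\alpha$ belongs to $M[G\rest\alpha]$ and has cardinality ${\leq\alpha}$ there. If $\alpha$ is active, then by Lemma \ref{lem:generic}, $\Tt(N_\alpha,M|\alpha)$ is a maximal tree via $\Psi_\alpha$, of length $(\alpha^+)^M<\kappa$. Let $\Tt_\alpha$ be this tree, followed by the branch which $\Psi_\alpha$ chooses. If $\alpha$ is not active, let $\Tt_\alpha$ consist of one ultrapower by the least total measure of $N_\alpha$. This defines the stack.

Now let $G^*\subseteq\Col(\om,{<j(\kappa)})$ be any $M$-generic filter with $G^*\rest\kappa=G$, and let $j:R\to M[G^*]$ be the corresponding extension. Applying $j$, we get a stack of length $j(\kappa)$, with models $N^*_\alpha$, maps $i^*_{\alpha\beta}$ and strategies $\Psi^*_\alpha$. Since $j$ fixes $\HC^R$, its first $\kappa$ rounds are the original ones. So $N^*_\kappa=N_\kappa$. If $x=i_{\alpha\kappa}(\bar x)$ with $\alpha<\kappa$, then $j(x)=i^*_{\alpha,j(\kappa)}(\bar x)=i^*_{\kappa,j(\kappa)}(x)$. That is,
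\begin{equation}\label{eqn:j}
j\rest N_\kappa=i^*_{\kappa,j(\kappa)}.
\end{equation}

By Lemma \ref{lem:background} and the elementarity of $j$, $N_\kappa$ is suitable and $\Psi^*_\kappa$ is fullness preserving. Since $N_\kappa\in R$ has cardinality ${\leq\kappa}$ there, $\kappa$ is active in the new stack. So round $\kappa$ consists of
\[ \Tt=\Tt(N_\kappa,M|\kappa), \]
followed by a branch $b=b(G^*)\in M[G^*]$. Note that $\Tt$ does not depend on $G^*$. By Lemma \ref{lem:generic}, $\Tt\in R$, $\Tt$ is maximal, and $\delta(\Tt)=\om_2^R$. So $b$ does not drop and $M^\Tt_b=M(\Tt)$.

\begin{clm}\label{clm:independent}
$b(G^*)$ does not depend on $G^*$.
\end{clm}
\begin{proof}
Let $K=K^R(N_\kappa,\kappa_1)$. This is a tall mouse over $N_\kappa$ which does not depend on $G^*$. As it is a class of $R$, each $\kappa_\xi$ with $\xi>0$ is regular in $K$. So by Lemma \ref{lem:unique}, it suffices to see that $\Ult(K,i^\Tt_b)$ is an iterable $M(\Tt)$-premouse.

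Let $K^*=K^{M[G^*]}(j(N_\kappa),j(\kappa_1))$. By Lemma \ref{lem:background}, $K^*$ is tall over $j(N_\kappa)$, and $j\rest K:K\to K^*$ is elementary. Let
\[ \tau=i^*_{\kappa+1,j(\kappa)}:M(\Tt)\to j(N_\kappa). \]
By (\ref{eqn:j}), $\tau\circ i^\Tt_b=j\rest N_\kappa$. So for $X\in N_\kappa$ and $s\in M(\Tt)$, we have $s\in i^\Tt_b(X)$ iff $\tau(s)\in j(X)$. By \L o\'s's theorem,
\[ [s,f]\mapsto j(f)(\tau(s)) \]
is therefore a well-defined elementary map $\Ult(K,i^\Tt_b)\to K^*$. It sends $M(\Tt)$ to $j(N_\kappa)$. So $\Ult(K,i^\Tt_b)$ is wellfounded, and by copying it is iterable over $M(\Tt)$.
\end{proof}

Take two choices $G_0^*,G_1^*$ of $G^*$ whose parts above $\kappa$ are mutually generic over $R$. By Claim \ref{clm:independent}, $b\in M[G_0^*]\cap M[G_1^*]$. Since $b$ is a set of ordinals, $b\in R$. But then $i^\Tt_b\in R$, and it maps $\OR(N_\kappa)$ cofinally into $\delta(\Tt)=\om_2^R$. As $\card^R(N_\kappa)\leq\om_1^R$, this is a contradiction, and the theorem is proved.
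\end{proof}

\begin{cor}
In $R$, $\bar W$ has a $(0,\om_1+1)$-strategy, but has none with inflation condensation.
\end{cor}
\begin{proof}
By \cite[Theorem 9.1]{stacks}, a $(0,\om_1+1)$-strategy with inflation condensation extends to a $(0,\om_1,\om_1+1)^*$-strategy.
\end{proof}

\begin{rem}
The theorem is a consistency result, and concerns only length $\om_1$. It gives no countable counterexample, since Lemma \ref{lem:full} needs the hull $H$ to contain every real of $R$. We have also worked only with Mitchell-Steel indexing. For $\lambda$-indexing, the absorption of Woodin cardinals needed in Lemma \ref{lem:background} is what \cite{rules} supplies, but we have not checked the remaining details in that setting.
\end{rem}

\end{document}
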